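# Exact multiplicity and saturation for a superlinear indefinite Neumann problem

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $p>1$, $\lambda<0$, $b,c>0$ and $0<\alpha<1/2$. We study
$$-u''=\lambda u+a(t)u^p \ \text{ in }(0,1),\qquad u'(0)=u'(1)=0,\tag{1}$$
where $a=b$ on $[\alpha,1-\alpha]$ and $a=-c$ elsewhere. Solutions are positive, $C^1$ and piecewise $C^2$, and $\mathcal N$ denotes their number. A *peak* is a local maximum. A solution is *symmetric* if $u(t)=u(1-t)$. Put
$$\lambda_j=-\frac{(j\pi)^2}{p-1},\qquad \alpha_*=\frac{p-1}{2(p+1)}.$$

**Known results.** Tellini [10, Theorems 4.5 and 5.1], using the shooting method of [6], proved that $\mathcal N\ge 2N+1$ when $\lambda\in[\lambda_{N+1},\lambda_N)$ and $\alpha$ is small. He also described a minimal bifurcation diagram in $\alpha$. He expected, on numerical evidence, that this diagram is the whole solution set, but wrote that the monotonicity properties needed for exact counts seemed out of reach.

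Later work gives lower bounds on the number of solutions [4] and of components [8] for Dirichlet problems with several positive humps. Exact counts are known for indefinite equations without the term $\lambda u$ [2, 3, 5]. I know of no earlier upper bound on $\mathcal N$ for (1).

**New results.** The first theorem holds for every exponent. It shows that, for fixed $\alpha$, the multiplicity stops growing as $\lambda\to-\infty$, and it gives the final value.

**Theorem 1.** *Let $p>1$.*

(a) *There is exactly one symmetric solution with one peak. Every other solution with $k\ge1$ peaks satisfies $k\alpha<\alpha_*$. In particular, if $\alpha\ge\alpha_*$, then $\mathcal N=1$ for all $\lambda,b,c$.*

(b) *There is $C=C(p,c/b)>0$ such that $\mathcal N\ge4k-1$ for every integer $k\ge1$ with $k\,(\alpha/\alpha_*+C/\sqrt{-\lambda})\le1$.*

(c) *If $\alpha<\alpha_*$, then for all sufficiently negative $\lambda$,*
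$$\mathcal N=4\lceil \alpha_*/\alpha\rceil-5 .$$

(d) *If $\lambda\in(\lambda_{N+1},\lambda_N)$, then $\mathcal N=2N+1$ for all sufficiently small $\alpha$.*

The second theorem confirms Tellini's expectation for $p\le3$, with no restriction on the other parameters.

**Theorem 2.** *Let $1<p\le3$ and $\lambda\in[\lambda_{N+1},\lambda_N)$. There are numbers $\frac12=\alpha_0>\alpha_1>\dots>\alpha_N>0$ with the following properties, where $\alpha_j=0$ for $j>N$.*

(a) *For $k\ge2$ there are exactly two, one or no symmetric solutions with $k$ peaks, according as $\alpha<\alpha_{2k-2}$, $\alpha=\alpha_{2k-2}$ or $\alpha>\alpha_{2k-2}$.*

(b) *For $k\ge1$ there are exactly two asymmetric solutions with $k$ peaks if $\alpha<\alpha_{2k-1}$, and none otherwise.*

*Thus $\mathcal N=2j+1$ for $\alpha_{j+1}<\alpha<\alpha_j$. The solutions depend continuously on $\alpha$. The pair in (a) merges at $\alpha_{2k-2}$, and the pair in (b) merges with a symmetric solution at $\alpha_{2k-1}$. For $1\le j\le N$ and $k=\lfloor j/2\rfloor+1$,*
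$$\alpha_*\Big(\frac1k-\frac{C}{\sqrt{-\lambda}}\Big)<\alpha_j<\frac{\alpha_*}{k}.$$

Some restriction on $p$ is necessary. The expected diagram has at most three solutions with one peak, and this fails for large exponents.

**Theorem 3.** *If $p>17+12\sqrt2\approx33.97$, there are $\lambda,\alpha,b,c$ for which (1) has at least five solutions with one peak.*

The proof of Theorem 2(a) works for $p\le1+4\pi$. I do not determine the exact range of $p$ in which all of Theorem 2 holds.

## 2. The shooting curve

Put
$$m=p-1,\quad n=p+1,\quad \nu=m/n,\quad L=\sqrt{-\lambda},\quad A=\alpha L,\quad\kappa=c/b.$$
After rescaling $u$ and $t$, (1) becomes the Neumann problem on $[0,L]$ for the *inner* equation $u''=u-u^p$ on $[A,L-A]$ and the *outer* equation $u''=u+\kappa u^p$ elsewhere.

### The inner flow

We use $v=u'$, $z=\log u$, $q=u^m$ and $\rho=v/u$. The inner flow satisfies
$$\dot q=m\rho q,\qquad\dot\rho=1-\rho^2-q,$$
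and conserves
$$E=\frac{v^2-u^2}2+\frac{u^n}n=-\frac{u^2K}2,\qquad K=1-\rho^2-\frac{2q}n .$$
Let $E_0=-\nu/2$ be the energy of the centre $(1,0)$. The orbits with $E_0<E<0$ are closed, and $|\rho|<1$ on them. Their period $T(E)$ tends to $T_0=2\pi/\sqrt m$ as $E\to E_0$, and to $\infty$ as $E\to0$. On the upper half of such an orbit $\rho$ is unimodal, because $\dot\rho=0$ implies $\ddot\rho=-m\rho q<0$.

For $u,v>0$, let $\tau$ be the time the inner flow needs to reach $v=0$. This function extends smoothly to the positive $u$-axis minus the centre. In the coordinates $(u,E)$ we have $\partial_u\tau=-1/v$, and we put $J=\partial_E\tau$. Along any curve $\rho=\rho(z)>0$, writing $\rho_j=\partial_z^j\rho$,
$$\frac{dE}{dz}=u^2B,\qquad B=\rho\rho_1+\rho^2+q-1,\qquad \frac{d\tau}{dE}=J-\frac1{u^2\rho B}.\tag{2}$$
Let $\tau_1(E)$ be the value of $\tau$ at $u=1$; it is smooth for $E>E_0$. For $u<1$, integration along the orbit gives
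$$J=\tau_1'(E)-\int_u^1v^{-3}\,du.\tag{3}$$

### The outer flow

Let $u(\cdot\,;s)$ solve the outer equation with initial data $(s,0)$, $s>0$. The variational equation gives $u_s\ge1$, and $u(A;s)$ takes every positive value [10, Proposition 2.1]. So the points $(u,u')(A;s)$ form a curve
$$\Gamma_A:\quad\rho=\rho(z,A)=R(q).$$
Here $\rho$ is smooth on $\mathbb R\times[0,\infty)$, vanishes at $A=0$, and is positive for $A>0$. Linearization at $u=0$ gives $R(0+)=\tanh A$. The Wronskian $u''u_s-u'u_s'$ is constant, so
$$u\,\partial_A\rho=\frac{u''u_s-u'u_s'}{u_s}=\frac{s+\kappa s^p}{u_s}>0.$$

**Lemma 4.** *For $A>0$,*
$$0<R'<\kappa R,\qquad R''<0<R''',\qquad 2R'R'''>3R''^2,$$
$$\rho_1<m\rho,\qquad \max\{0,\tfrac m3-2\}\,\rho_1<\rho_2<m\rho_1,\qquad -3\rho_2-2\rho_1<\rho_3<m^2\rho_1 .$$

*Proof.* Let $D=\partial_A+\rho\,\partial_z$ be the derivative along outer trajectories, and put $Q=\kappa q$. Then $DQ=m\rho Q$ and $D\rho=1-\rho^2+Q$. Differentiating in $z$ gives
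$$\begin{aligned}
D\rho_1&=-(\rho_1+2\rho)\rho_1+mQ,\\
D\rho_2&=-(3\rho_1+2\rho)\rho_2-2\rho_1^2+m^2Q,\\
D\rho_3&=-(4\rho_1+2\rho)\rho_3-3\rho_2^2-6\rho_1\rho_2+m^3Q.
\end{aligned}$$
By direct substitution, each $F$ in the table satisfies $DF=fF+\Sigma$ for some continuous $f$.

| $F$ | $\Sigma$ |
|---|---|
| $\rho_1$ | $mQ$ |
| $mQ\rho-\rho_1$ | $mQ(p\rho^2+Q)+\rho_1^2$ |
| $m\rho-\rho_1$ | $m(1+p\rho^2)$ |
| $G=m\rho_1-\rho_2$ | $2p\rho_1^2$ |
| $U=2m^2Q-(3m+4)\rho_1^2$ | $m^{-1}(3m+4)(m+4)\rho_1^2(m\rho-\rho_1)$ |
| $(7m+4)\rho_2-3m^2\rho_1$ | $2pU$ |
| $m^2\rho_1-\rho_3$ | $3m^2\rho_1^2+3\rho_2^2+6\rho_1\rho_2$ |
| $Y=\rho_3-3m\rho_2+2m^2\rho_1$ | $3G(\rho_2+2p\rho_1)$ |
| $2\rho_1Y-3G^2$ | $2mQY+3\rho_1G^2+6\rho_1\rho_2G$ |
| $V=mp^2Q-3(\rho_1+\rho_2)^2$ | $m^2p^2\rho Q+6(\rho_1+\rho_2)^2(2\rho+3G/p)$ |
| $\rho_3+3\rho_2+2\rho_1$ | $V+mpQ+3\rho_1(\rho_1+\rho_2)$ |

Each $F$ is nonnegative at $A=0$. Each $\Sigma$ is positive for $A>0$ once the preceding $F$'s are. Hence every $F$ is positive for $A>0$. The lemma follows, because
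$$\rho_1=mqR',\qquad G=-m^2q^2R'',\qquad Y=m^3q^3R''',\qquad \frac{3m^2}{7m+4}>\frac m3-2.\qquad∎$$

On $\Gamma_A$ we have
$$\begin{aligned}
B_z&=\rho_1^2+\rho\rho_2+2\rho\rho_1+mq>0,\\
B_{zz}&=3\rho_1\rho_2+\rho\rho_3+2\rho_1^2+2\rho\rho_2+m^2q.
\end{aligned}\tag{4}$$
So $B$ increases from $\tanh^2A-1$ to $\infty$ and vanishes at a single point $P_*$. This proves for all parameters the uniqueness of the tangent orbit, which is assumed in [10, Section 3].

Along $\Gamma_A$, the energy decreases from $0$ to $E_*(A)=E(P_*)$ and then increases to $\infty$. Since $\partial_A\rho>0$, the function $E_*$ is strictly increasing. For $E\in[E_*,0)$, let $P_-$ and $P_+$ be the left and right points of $\Gamma_A$ with energy $E$. Subscripts $\pm$ denote values at these points. Put
$$S(E,A)=\tau_-+\tau_+ .$$
At fixed $E>E_*$ we have $\partial_A\tau_\pm=(\partial_A\rho/B)_\pm$. Also $\partial_A\rho=(1+\kappa)q-B$, by the formula for $D\rho$. Hence
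$$\partial_A(A+\tau_\pm)=(1+\kappa)\,q_\pm/B_\pm.\tag{5}$$

Conservation of the outer energy gives $\rho^2\le1+\kappa q$ on $\Gamma_A$. Therefore, uniformly in $A$,
$$\tau\to\infty\ \text{ as }u\to0,\qquad \tau\le\frac{\rho}{q-1}\to0\ \text{ as }u\to\infty.\tag{6}$$

### Counting solutions

A solution corresponds to an inner trajectory of duration $L-2A$ from a point $P\in\Gamma_A$ to the mirror image, in the $u$-axis, of a point $P'\in\Gamma_A$. It is symmetric exactly when $P=P'$. If it has $k$ peaks, then
$$L=2A+\tau(P)+\tau(P')+(k-1)T(E).\tag{7}$$
The last term is omitted when $k=1$. If $k\ge2$ or $P\ne P'$, then $E<0$.

Thus symmetric $k$-peak solutions correspond to the points of $\Gamma_A$ (with $E<0$ if $k\ge2$) where
$$M_k:=2A+2\tau+(k-1)T=L.$$
Asymmetric ones come in pairs, one pair for each root $E\in(E_*,0)$ of
$$W_k(E,A):=2A+S+(k-1)T=L.$$
As $E\to0$, we have $W_k\to\infty$ for $k\ge1$ and $M_k\to\infty$ for $k\ge2$.

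## 3. Convexity of the period

Put $h=\log(E_0/E)\in(0,\infty)$. That $T$ is increasing is known [1, 9, 11], but we also need convexity. The use of Laplace transforms for period functions goes back to Rothe [7].

**Lemma 5.** *We have $T_E>0$, and $T-h$ is bounded above. If $m\le4\pi$, then $T$ is convex in $E$. For every $m$, it is convex in $E$ on the range $h\ge1$.*

*Proof.* Insert $T=2\int(2E+u^2-2u^n/n)^{-1/2}du$ into $\hat T(s)=\int_0^\infty e^{-sh}T\,dh$, and integrate first in $E$. Two beta integrals give
$$\hat T(s)=\frac{2\sqrt\pi}m\Big(\frac nm\Big)^{s}\Big(\frac n2\Big)^{2s/m}\frac{\Gamma(s)\,\Gamma(2s/m)}{\Gamma(ns/m+\frac12)}.$$
Let $\ell_1(x)=\coth x-1/x$ and $\ell_2(x)=1/x-1/\sinh x$; both are positive. The digamma function satisfies
$$\psi(x)=\log x-\frac1{2x}-\frac12\int_0^\infty e^{-xt}\ell_1(t/2)\,dt,$$
$$\psi(x+\tfrac12)=\log x+\frac12\int_0^\infty e^{-xt}\ell_2(t/2)\,dt.$$
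It follows that $-\frac d{ds}\log(s\hat T)=\hat g$, where
$$2g(h)=\ell_1(h/2)+\ell_1(mh/4)+\ell_2(\nu h/2).$$
Put $f=g/h$, a bounded positive function. Since $s\hat T\to T_0$ as $s\to\infty$, we get $s\hat T=T_0e^{\hat f}$. Inverting this identity and its derivative gives
$$T_h=T_0\sum_{j\ge1}\frac{f^{*j}}{j!}>0,\qquad hT_h=T_0\,g+g*T_h,\tag{8}$$
where $*$ is convolution on $[0,\infty)$. Note that $T_E=e^hT_h/|E_0|$.

The functions
$$\frac{\ell_1(x)}x=\sum_{j\ge1}\frac2{x^2+\pi^2j^2},\qquad\frac{\ell_2(x)}x=\frac{\sinh x-x}{x^3}\cdot\frac x{\sinh x}$$
have logarithmic derivatives at least $-1/\pi$ and $-1$, respectively. So $e^hf$ is nondecreasing if $m\le4\pi$. The same then holds for $e^hf^{*j}=(e^hf)^{*j}$, and hence for $T_E$.

For arbitrary $m$, set $x=\nu h/2$. Then
$$2g=\coth\frac x\nu+\coth\frac x{1-\nu}-\frac1{\sinh x}.$$
Since $\sinh(x/r)\ge(\sinh x)/r$ for $0<r<1$, the $x$-derivative of this expression is at least $(\cosh x-1)/\sinh^2x>0$. By (8), $hT_h$ is increasing. Hence $e^hT_h$ is increasing for $h\ge1$.

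Finally, let $u_0$ be the minimum of $u$ on the orbit. Then $u_0^2\ge2|E|$ and $v^2\ge(u^2-u_0^2)(1-u^m)$. As $E\to0$, the time per period spent in $\{u\le1/2\}$ is therefore at most $2\log(1/u_0)+O(1)\le h+O(1)$. The remaining time is bounded. ∎

## 4. Symmetric solutions

The straight lines $\rho=\rho_0+\beta q$, with $0\le\rho_0<1$ and $\beta\ge0$, will serve as comparison curves. On such a line the energy, as a function of $x=u^n/n$, has the form
$$F(x)=-a_1x^{1-\nu}+a_2x+a_3x^{1+\nu},\qquad a_1,a_2>0,\quad a_3\ge0.\tag{9}$$
In particular $F''>0>F'''$.

**Proposition 6.** *For every $p>1$, $\tau$ is strictly decreasing along $\Gamma_A$, and $\tau_+$ is a strictly convex function of $E\in(E_*,0)$.*

*Proof.* **To the left of $P_*$.** Here $\dot\rho=\rho\rho_1-B>0$. By unimodality, $\rho$ parametrizes the orbit from its leftmost point up to the given point, so
$$\tau=\frac{T(E)}2-\int_0^\rho\frac{dr}{1-r^2-q(r,E)}.$$
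At fixed $r$ we have $\partial_zE=u^2(r^2+q-1)<0$, so the integrand is decreasing in $E$. As we move right along $\Gamma_A$, the energy decreases and $\rho$ increases. Hence $\tau$ decreases.

**To the right of $P_*$.** Here
$$Z:=p\rho^2+q-1=B+\rho(m\rho-\rho_1)>0.$$
The inequality $Z>0$ persists along the orbit up to the peak, since $Z=0$ implies $\dot Z=m\rho(2p\rho^2+q)>0$. The quantity $\beta=\rho/q$ satisfies $\dot\beta=-Z/q$. Thus
$$\tau=\int_0^\beta\Phi(r,E)\,dr,\qquad\Phi=\frac qZ=\frac1{F'(x)},$$
where $F$ is the function (9) for the line $\rho=rq$, and $F(x)=E$. We have
$$\Phi_E=-\frac{F''}{F'^3}<0,\qquad\Phi_{EE}=\frac{3F''^2-F'F'''}{F'^5}>0.$$
Along $\Gamma_A$ we have $\beta_z=(\rho_1-m\rho)/q<0$, and so
$$\frac{d\tau}{dE}=\int_0^\beta\Phi_E\,dr-\frac{m\rho-\rho_1}{u^2BZ}<0.$$

**Convexity.** The integral in the last formula has $E$-derivative $\int_0^\beta\Phi_{EE}\,dr+\Phi_E\,d\beta/dE>0$. It remains to show that $(m\rho-\rho_1)/(BZ)$ is nonincreasing where $E<0$. Put $r=\rho_1/\rho\in(0,m)$ and $\theta=\min\{m,3r/2\}$. It suffices to prove
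$$B_z\ge\theta B,\qquad Z_z\ge\theta Z,\qquad G=(m\rho-\rho_1)_z\le2\theta(m\rho-\rho_1).$$

- By (4) and Lemma 4, $B_z\ge(r+m/3)\rho\rho_1+mq$. Also $r+m/3\ge\theta$, and $B<\rho\rho_1+q$ because $\rho<1$. This gives the first inequality.
- The second follows from $Z_z=2rp\rho^2+mq$.
- If $r\le2m/3$, then $G\le m\rho_1\le3r(m\rho-\rho_1)$, which is the third inequality. If $r>2m/3$, use $R'''>0$ and Taylor's formula to get
$$0<R(0+)\le R-qR'+\tfrac12q^2R''=\rho-\frac{\rho_1}m-\frac G{2m^2}.$$
This gives $G\le2m(m\rho-\rho_1)$, as required. ∎

**Corollary 7.** *Let $k\ge2$, and suppose $T$ is convex on $[E_*,0)$. Along $\Gamma_A\cap\{E<0\}$, the function $M_k$ strictly decreases from $\infty$ to a minimum and then strictly increases to $\infty$. The minimum lies strictly to the right of $P_*$.*

*Proof.* To the left of $P_*$, both $\tau$ and $T$ decrease. At $P_*$ we have $dM_k/dz=-2/\rho<0$. To the right, $M_k$ is strictly convex in $E$. ∎

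## 5. Asymmetric solutions

The two terms of $S=\tau_-+\tau_+$ move in opposite directions as $E$ increases. For $p\le3$ we control their sum first on straight lines, and then compare $\Gamma_A$ with its chords. The next lemma is an affine analogue of Vogt's theorem on arcs of monotone curvature.

**Lemma 8.** *Let $F$ be smooth with $F''>0$, and suppose $\varphi=(F'')^{-2/3}$ satisfies $\varphi'''\ge0$. If $x_-<x_+$ are the roots of $F=E$, then $\partial_E^2(x_-+x_+)\ge0$.*

*Proof.* Put $H=F-E$. Since $(\varphi F'')'=-\frac12\varphi'F''$,
$$\big(\varphi''H^2-2\varphi'HF'+2\varphi F'^2-4\varphi F''H\big)'=\varphi'''H^2\ge0.$$
So $\varphi F'^2$ is at least as large at $x_+$ as at $x_-$. The claim follows because $\partial_E^2x_\pm=\mp(\varphi F'^2)^{-3/2}(x_\pm)$. ∎

**Lemma 9.** *Let $p\le3$. Suppose the line $\rho=\rho_0+\beta q$, with $0\le\rho_0<1$ and $\beta\ge0$, meets the orbit of energy $E<0$ at two points. Let $S^0$ be the sum of the values of $\tau$ at these points. Then $S^0_E\ge T_E/2$.*

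*Proof.* Move the parameters linearly from $(0,0)$ to $(\rho_0,0)$, and then to $(\rho_0,\beta)$. The function (9) increases with both parameters, so there are two transversal intersections throughout. Initially $S^0=T/2$. From $\partial_u\tau=-1/v$ we get, at fixed $E$,
$$\partial_{\rho_0}S^0=\partial_E\frac{u_-^2+u_+^2}2,\qquad\partial_\beta S^0=\partial_E\frac{u_-^n+u_+^n}n.$$
So $S^0_E$ is nondecreasing along the path, provided Lemma 8 applies on both segments.

On the first segment take $x=u^2/2$. The energy is a linear term plus a positive multiple of $x^{n/2}$. Thus $\varphi$ is a positive multiple of $x^{(2-m)/3}$, and $\varphi'''\ge0$.

On the second take $x=u^n/n$ and $\delta=2\nu\le1$. By (9), $F''$ is a positive multiple of $x^{-1-\nu}(1+a_4x^\delta)$, with $a_4\ge0$. Put
$$s=\frac{a_4x^\delta}{1+a_4x^\delta},\qquad\omega=1-\frac{x\varphi'}\varphi=\frac{1-\delta+2\delta s}3,\qquad\omega_1=x\omega'=\frac23\delta^2s(1-s).$$
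Then $0\le\omega_1\le\omega<1$ and $x\omega_1'=\omega_1(1-3\omega)$. Differentiation gives
$$x^3\varphi'''/\varphi=\omega-\omega^3+\omega_1(6\omega-1).$$
This is affine in $\omega_1$ and nonnegative at $\omega_1=0$ and at $\omega_1=\omega$. Hence $\varphi'''\ge0$. ∎

**Proposition 10.** *If $p\le3$ and $E_*<E<0$, then $S_E\ge T_E/2>0$ and $\partial_A(2A+S)\ge0$.*

*Proof.* Let $\rho=\rho_0+\beta q$ be the line through $P_\pm$. Since $R$ is positive, increasing and concave, we have $\beta>0$, $0<\rho_0<1$ and $\sigma:=R'(q_+)/\beta<1$.

By Lemma 4, $(R')^{-1/2}$ is concave. Bounding it below by its chord and integrating $R'$ gives $\beta^2\le R'(q_-)R'(q_+)$. Also $qR'$ is increasing, since $\rho_2>0$. Thus
$$R'(q_-)\ge\beta/\sigma,\qquad\sigma\ge q_-/q_+.\tag{10}$$

A curve through $P_\pm$ with slope $d\rho/dq=r$ has there the value of $B$ given by
$$B_\pm(r)=mq_\pm(r\rho_\pm+1/n)-K_\pm .$$
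For $s\in\{\sigma,1\}$ define
$$X_+(s)=\frac{u_+^{1-m/2}}m\,B_+(s\beta),\qquad X_-(s)=-\frac{s\,u_-^{1-m/2}}m\,B_-(\beta/s).$$
These four numbers are positive, by (10) and the signs of $B$ on $\Gamma_A$. Apply (2) to $\Gamma_A$ and to the line. The terms $J_\pm$ cancel, and (10) gives
$$S_E-S_E^0\ge\frac{\beta(1-\sigma)}m\left(\frac1{X_-(1)X_-(\sigma)}-\frac1{X_+(1)X_+(\sigma)}\right).$$
By Lemma 9, the first assertion follows if $X_+(s)\ge X_-(s)$.

Put $w=u^{n/2}$, $d=z_+-z_-$ and $\gamma=2|E|/(mw_-w_+)$. Since $K=2|E|/u^2$,
$$X_+(s)=\Big(\frac1n+s\beta\rho_+\Big)w_+-\gamma w_-,\qquad X_-(s)=s\gamma w_+-\Big(\frac sn+\beta\rho_-\Big)w_-.$$
Let $\gamma_0=1/n+\beta(\rho_-+\rho_+)/2$. The identity $K_--K_+=2\gamma_0(q_+-q_-)$ gives
$$\gamma=\gamma_0\,\frac{2\sinh(md/2)}{m\sinh d}\le\gamma_0,$$
because $m\le2$. Therefore
$$X_+(s)-X_-(s)\ge\frac{1-s}n(w_+-w_-)+\frac\beta2(\rho_+-\rho_-)(sw_+-w_-).$$
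This is nonnegative, since $m\le n/2$ implies $s\ge q_-/q_+\ge w_-/w_+$.

For the second assertion, use $x=u^n/n$ along $\Gamma_A$, so that $E_x=B/q$. By (4), Lemma 4 and $\rho<1$, between $P_-$ and $P_+$ we have
$$n^2x^2q\,E_{xxx}=B_{zz}-(3m+2)B_z+2mpB\le(3m+2)(m-2)\rho\rho_1-3m\rho\rho_2<0.$$
So $E_x$ is concave with mean zero on $[x_-,x_+]$. Hence $0<B_+/q_+\le-B_-/q_-$, and (5) finishes the proof. ∎

**Proposition 11.** *For every $p>1$ there is $A_0(p)$ such that, if $A\ge A_0$, then $S_E>0$ and $T$ is convex on $(E_*,0)$.*

*Proof.* Put $\eta=|h_z|=2|B|/K$ and $d=z_+-z_-$. By (2),
$$|E|S_E=|E|(J_-+J_+)+\frac1{\rho_-\eta_-}-\frac1{\rho_+\eta_+}.\tag{11}$$
By (4) and Lemma 4, along $\Gamma_A$,
$$uE_{uuu}=B_z+B_{zz}=\rho(\rho_3+3\rho_2+2\rho_1)+3\rho_1(\rho_1+\rho_2)+mpq>0.$$
Thus $E_u$ is convex with mean zero on $[u_-,u_+]$, which gives $\eta_+\ge e^d\eta_-$.

To the left of $P_*$ we have $0<B+K=\rho\rho_1+mq/n\le K$. There $-2<h_z\le0$ and $B_z\le2p\rho\rho_1+mq\le2pK$. It follows that
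$$h_{zz}=2B_z/K+h_z(h_z+2)\le4p.$$
Hence $\eta_-\le\min\{2,4pd\}$. Since $\rho_-<\rho_+<1$, the last two terms of (11) add up to at least $(1-e^{-d})/\eta_-\ge1/(8p)$.

On $\Gamma_A\cap\{E<0\}$ we have $\rho>\tanh A$. So $K$, $q$ and $E$ tend to zero as $A\to\infty$, uniformly in the point and in $\kappa$. By unimodality, $v/u\ge\min\{\tanh A,\sqrt{2(E-E_0)}\}$ in the integral (3). Hence $|EJ_\pm|=O(|E|+K_\pm)\to0$, and $S_E>0$ for large $A$. Also $h\ge1$ for large $A$, so Lemma 5 gives the convexity of $T$. ∎

## 6. Proofs of Theorems 1 and 2

On a closed orbit, $K>0$ implies
$$-\frac m2<\frac d{dt}\operatorname{artanh}\rho=1-\frac q{1-\rho^2}<1.$$
On $\Gamma_A$ we have $\operatorname{artanh}\rho>A$. So at any point of $\Gamma_A$ with $E<0$, we get $\tau>2A/m$ and $T/2-\tau>A$. That is,
$$\frac A{2\alpha_*}<A+\tau<\frac T2.\tag{12}$$

For a matching upper bound, take $q=(4\kappa+2)^{-1}\cosh^{-2}A$ on $\Gamma_A$. By Lemma 4, $(R^2)'<2\kappa$ as long as $R\le1$, so $K\ge\frac12\cosh^{-2}A$ at this point. Hence $|E_*|\ge q^{2/m}K/2$ is at least a positive constant times $e^{-A/\alpha_*}$. Lemma 5 gives
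$$T(E_*)\le A/\alpha_*+C(p,\kappa).\tag{13}$$

Define the continuous functions
$$\Lambda_{2k-1}(A)=M_k(P_*)=W_k(E_*,A)\quad(k\ge1),\qquad\Lambda_{2k-2}(A)=\min M_k\quad(k\ge2).$$
By (12), and since $dM_k/dz<0$ at $P_*$,
$$\Lambda_{2k-1}<kT(E_*)<\Lambda_{2k}<\Lambda_{2k+1}.\tag{14}$$
For $k=\lfloor j/2\rfloor+1$, (12)–(14) give
$$kA/\alpha_*<\Lambda_j(A)<k(A/\alpha_*+C).\tag{15}$$

**Proof of Theorem 1.**

(a) By Proposition 6 and (6), $M_1=L$ has exactly one root. Every other solution has $E<0$, so (7) and (12) give $L>kA/\alpha_*$.

(b) By (14) and (15), the hypothesis gives $L>\Lambda_j(A)$ for all $j\le2k-1$. The intermediate value theorem yields a root of $W_i=L$ for $1\le i\le k$, and two roots of $M_i=L$ for $2\le i\le k$. With (a), this gives $2k+2(k-1)+1$ solutions.

(c) Let $k=\lceil\alpha_*/\alpha\rceil-1\ge1$. By (a), no solution has more than $k$ peaks. If $\alpha L\ge A_0$, then Proposition 11 and Corollary 7 allow at most three solutions with one peak, and at most four with any other given number of peaks. So $\mathcal N\le4k-1$. Since $k\alpha<\alpha_*$, part (b) gives equality for large $L$.

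(d) Let $\Psi(s,A)=u'(L)$ be the shooting map of the rescaled problem with initial data $(s,0)$. Near a positive solution it is a composition of three smooth flows, so it is smooth up to $A=0$.

At $A=0$ there are exactly $2N+1$ solutions [10, Theorem 4.1], and each gives a simple zero. For the constant solution, $\Psi_s=-\sqrt m\sin(\sqrt mL)\ne0$. For the others, $L=jT/2$ for some $j\ge1$, and
$$\Psi_s=-\tfrac j2\,u''(L)\,T_E\,(s^p-s)\ne0.$$
By (6) and (7), the values $u(A)$ of all solutions stay in a compact subset of $(0,\infty)$ as $A\to0$. So solutions can accumulate only at these $2N+1$. The implicit function theorem gives the exact count. ∎

**Proof of Theorem 2.** By Lemma 5, Corollary 7 applies for all $A$. So for $k\ge2$, the equation $M_k=L$ has two, one or no roots, according as $L$ is greater than, equal to or less than $\Lambda_{2k-2}(A)$. By Proposition 10, $W_k$ is strictly increasing in $E$. So $W_k=L$ has one root in $(E_*,0)$ if $L>\Lambda_{2k-1}(A)$, and none otherwise.

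Each $\Lambda_j$ is strictly increasing. Indeed, let $A'<A$.

- The minimum of $M_k$ on $\Gamma_A$ is attained at some $P_+(E)$. By (5), $M_k$ is smaller at the point $P_+(E)$ of $\Gamma_{A'}$. So $\Lambda_{2k-2}(A')<\Lambda_{2k-2}(A)$.
- With $e=E_*(A)>E_*(A')$, Proposition 10 gives
$$\Lambda_{2k-1}(A')<W_k(e,A')\le W_k(e,A)=\Lambda_{2k-1}(A).$$

Now let $A\to0$. Then $\rho\to0$ locally uniformly, so $P_*\to(1,0)$. At $P_*$ we have $0<1-q=\rho^2+\rho\rho_1<p\rho^2$. Thus $P_*$ approaches the centre vertically, and linearization gives $\tau(P_*)\to T_0/4$, as in [10, Proposition 4.3]. This determines $\Lambda_{2k-1}(0+)$.

For the even indices, note that $\Lambda_{2k-2}>(k-1)T_0$, while $M_k\to(k-1)T(E(u,0))$ at any fixed $u>1$ close to $1$. In both cases,
$$\Lambda_j(0+)=jT_0/2=\sqrt{-\lambda_j}.$$
By (15), $\Lambda_j\to\infty$ as $A\to\infty$. So for $1\le j\le N$ there is a unique $\alpha_j>0$ with $\Lambda_j(\alpha_jL)=L$. For $j>N$ we have $\Lambda_j>L$ throughout. This proves the counts. The ordering and the bounds follow from (14) and (15).

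The roots are determined by continuous functions that are strictly monotone on the relevant intervals, so they depend continuously on $A$. As $\alpha\uparrow\alpha_{2k-2}$, the two roots of $M_k=L$ tend to the unique minimum point. As $\alpha\uparrow\alpha_{2k-1}$, the root of $W_k=L$ tends to $E_*$, so $P_\pm\to P_*$. ∎

## 7. Proof of Theorem 3

It suffices to find $A,\kappa,E$ with $S_E<0$. Since $S\to\infty$ as $E\to0$, the function $S$ then takes some value $S_0$ twice in $(E_*,0)$. For $L=2A+S_0$ and $\alpha=A/L$, there are at least four asymmetric one-peak solutions, in addition to the symmetric one.

Take $A=\varepsilon$ and $\kappa=\varepsilon^{-p}$, and write $(u,v,E)=(\varepsilon\tilde u,\varepsilon\tilde v,\varepsilon^2e)$. In the time $\xi=t/\varepsilon\in[0,1]$, the outer system is
$$\tilde u_\xi=\varepsilon\tilde v,\qquad\tilde v_\xi=\varepsilon\tilde u+\tilde u^p.$$
As $\varepsilon\to0$, the rescaled curve $\Gamma_A$ therefore converges in $C^1_{\rm loc}$ to $\tilde v=\tilde u^p$. The energy along it converges in $C^1_{\rm loc}$ to
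$$e=(\tilde u^{2p}-\tilde u^2)/2 .$$

Fix a level $e$ strictly between the minimum of this function and $0$. By unimodality, $v/u$ is bounded below in (3), uniformly in $\varepsilon$. Dominated convergence gives, at $P_\pm$,
$$\varepsilon^2J\to-\int_{\tilde u}^\infty(x^2+2e)^{-3/2}dx=-\frac1{\tilde v(\tilde u+\tilde v)}.$$
With $\zeta=\log(\tilde u+\tilde u^p)$, formula (2) now yields
$$\varepsilon^2S_E\to-\frac d{de}(\zeta_-+\zeta_+).$$
As $e$ decreases to its minimum, Taylor expansion shows that the right side tends to $2e_{\zeta\zeta\zeta}/(3e_{\zeta\zeta}^2)$, evaluated at the minimum point.

At that point $\tilde u^{m}=p^{-1/2}$ and $e_{\zeta\zeta}>0$. With $z=\log\tilde u$ we have there
$$\frac{e_{zzz}}{e_{zz}}=2(p+1),\qquad\zeta_z=\sqrt p,\qquad\frac{\zeta_{zz}}{\zeta_z}=(\sqrt p-1)^2.$$
Consequently
$$\zeta_z\,\frac{e_{\zeta\zeta\zeta}}{e_{\zeta\zeta}}=\frac{e_{zzz}}{e_{zz}}-3\,\frac{\zeta_{zz}}{\zeta_z}=-(p-6\sqrt p+1).$$
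This is negative for $p>(3+2\sqrt2)^2=17+12\sqrt2$. Choosing first $e$ close to the minimum and then $\varepsilon$ small gives $S_E<0$. ∎
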